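\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Bai}{{}^\omega\omega}
\newcommand{\pI}{\ensuremath{\mathbf{I}}}
\newcommand{\pII}{\ensuremath{\mathbf{II}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Lp}{\mathsf{L}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Games for piecewise definable functions]{A short proof of the game representation of piecewise definable functions}
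\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motto Ros proved that the functions which belong piecewise to an adequate class, on a $\bD^0_\xi$-partition, are represented by a reduction game. We give a short direct proof, using a game in which the second player fills a table by growing squares and must activate exactly one row. Adequacy is not needed, which answers a question of Motto Ros. We also prove the theorem for his original games, and treat pointwise limits and $\bG$-measurable functions.
\end{abstract}

\maketitle

\section{Introduction}

In the Lipschitz game $G_\Lp$ of Wadge \cite{wadge}, two players $\pI$ and $\pII$ each build an element of the Baire space, one digit at a time. The strategies of $\pII$ induce exactly the nonexpansive functions. If she may pass, one obtains the Wadge game $G_\W$ and the continuous functions. More liberal rules give the functions continuous on a closed partition \cite{andrettamore}, the Baire class $1$ functions \cite{duparc}, the functions continuous on a $\bP^0_2$-partition \cite{semmesmulti} and the Borel functions \cite{semmesthesis}. Andretta \cite{andrettaslo} asked for similar games at higher levels of the Borel hierarchy.

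Motto Ros \cite{mr} gave a general answer. Let $\F$ be an \emph{adequate} class, that is, one which contains the identity and is represented by a game in which passing gives $\pII$ no extra power. Let $\D^\F_\xi$ consist of the functions which agree with a member of $\F$ on each piece of some $\bD^0_\xi$-partition. His main theorem \cite[Theorem 4.1]{mr} provides a game $G^\F_\xi$ with two properties:
\begin{enumerate}[i)]
\item the legal strategies of $\pII$ induce exactly the functions in $\D^\F_\xi$;
\item if $\pI$ wins $G^\F_\xi(A,B)$, then he wins $G_\Lp(A,B)$.
\end{enumerate}
The proof uses complete sets along a sequence cofinal in $\xi$, partitions into $\bP^0_{<\xi}$ sets, Wadge strategies and dummy rows, product and projection operations on strategies, and two auxiliary games. Piecewise Lipschitz functions require a separate construction, and piecewise nonexpansive functions are left open \cite[Question 3]{mr}.

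Two changes in the game remove all of these ingredients. As in \cite{mr}, player $\pII$ fills a table, and the output is read from an \emph{active} row. First, we require that \emph{exactly one} row be active. A legal strategy then yields a partition directly, and any partition can be played as it is. Second, the table is filled by \emph{growing squares}. Row $n$ starts at turn $n$, catches up at once, and never lags again. On each cylinder of length $n+1$ it is therefore an ordinary strategy, and nobody needs to pass. The resulting Theorem \ref{main} holds for every playable $\F$ and for pointclasses $\bG$ beyond the Borel hierarchy, and it answers the question just mentioned.

The theorem of Motto Ros can also be read as a statement about his particular game, and we prove that statement as Theorem \ref{original}. There the rules dictate the outline of his argument, but the proof becomes short once the rows are treated as continuous maps. In both theorems, ii) comes from composing two maps. It needs a hypothesis which is tacit in \cite{mr} and holds for all the classical games. Without it the assertion is false (Remark \ref{needcopy}).

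The table, the activation of rows by codes from a universal set, and the idea of copying behind ii) are all taken from \cite{mr}. Several entries per turn are played in \cite[Section 7]{mr}, but the rows there keep their initial delay forever. The demand for exactly one row appears in the multitape game of Semmes \cite{semmesmulti}, and is a form of unique choice in the sense of computable analysis \cite{bgp}. The view of a game as a fixed partial map applied after a continuous one is found in de Brecht \cite{debrecht} and in Nobrega and Pauly \cite{np}. The latter obtain games for the lower cones of the Weihrauch degrees. To apply their result one must first present the class as such a cone, and we do not use it.

Sections \ref{prelim} and \ref{games} fix the definitions, and Section \ref{new} contains the main proof. Section \ref{old} deals with the original games and with limits, and Section \ref{meas} with measurable functions. Numbered references to \cite{mr} follow the arXiv version.

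\section{Preliminaries and notation}\label{prelim}

We work in $\mathsf{ZF}+\mathsf{AC}_\omega(\mathbb{R})$. All our choices are countable choices of objects coded by reals. For a finite sequence $s$, let $\bN_s=\{x\in\Bai\mid s\subseteq x\}$. We use the pairing function $\langle n,m\rangle=2^n(2m+1)-1$, which satisfies $\langle n,m\rangle\geq\max\{n,m\}$.

Throughout, $\bG$ is a pointclass which contains the clopen sets and is closed under continuous preimages, countable unions and finite intersections. We fix a universal set for it: a set $S\subseteq\Bai\times\Bai$ in $\bG$ whose sections $S_a=\{x\mid(a,x)\in S\}$ are all the subsets of $\Bai$ in $\bG$. The classes $\bS^0_\xi$ and $\bS^1_n$ have such sets \cite[Sections 22 and 37]{kechris}. We call $a$ a \emph{code} for $S_a$. Since $S\in\bG$,
\begin{equation}\label{diag}
\{x\mid x\in S_{c(x)}\}\in\bG\quad\text{for every continuous }c\colon\Bai\to\Bai.
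\end{equation}

For $X\subseteq\Bai$, let $\bG(X)$ consist of the traces on $X$ of the sets in $\bG$. A \emph{$\bG$-partition} of $X$ is a countable partition into sets from $\bG(X)$; empty pieces are allowed. Let $\F$ be a set of functions from subsets of $\Bai$ into $\Bai$, and let $f\colon X\to\Bai$. We write
\begin{itemize}
\item $f\in\D^\F_\bG$ if, on each piece of some $\bG$-partition of $X$, $f$ agrees with a member of $\F$ whose domain is $X$;
\item $f\in\tilde\D^\F_\bG$ if the restriction of $f$ to each piece of some $\bG$-partition of $X$ belongs to $\F$.
\end{itemize}
For $\bG=\bS^0_\xi$ we use the subscript $\xi$. The pieces are then automatically $\bD^0_\xi$ in $X$.

\section{Reduction games}\label{games}

\subsection{Strategies and playable sets of functions}

Call a map $\varphi$ between spaces of $\omega$-sequences \emph{causal} if $\varphi(x)(m)$ depends only on $x\res(m+1)$, and \emph{strictly causal} if it depends only on $x\res m$.

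Following \cite{mr}, a \emph{reduction game} $G_*=(X,M_*,R_*,\iota_*)$ consists of a domain $X\subseteq\Bai$, a countable set $M_*$ of extra moves, a set of rules $R_*\subseteq\Bai\times{}^\omega(\omega\cup M_*)$, and a function $\iota_*\colon R_*\to\Bai$. At turn $k$, first $\pI$ plays $x(k)\in\omega$ and then $\pII$ plays $y(k)\in\omega\cup M_*$. So the strategies of $\pII$ are the causal maps $x\mapsto y$, and those of $\pI$ are the strictly causal maps $y\mapsto x$.

In $G_*(A,B)$, player $\pI$ loses if $x\notin X$. Otherwise $\pII$ wins just when $(x,y)\in R_*$ and her \emph{output} $\iota_*(x,y)$ satisfies $x\in A\iff\iota_*(x,y)\in B$. The game $G_\Lp$ has no extra moves, no restrictions, and output $y$.

A strategy $\tau$ of $\pII$ is \emph{legal on} $Y$ if $(x,\tau(x))\in R_*$ for all $x\in Y$. It then \emph{induces} the function $x\mapsto\iota_*(x,\tau(x))$ on $Y$. Legal means legal on $X$. A set $\F$ is \emph{playable} if there are games $G_*$, one for each $X$ and defined uniformly in $X$, whose legal strategies induce exactly the members of $\F$ with domain $X$. Statements about $\tilde\D^\F_\bG$ apply the same rules on several domains. For these it is understood, as in \cite{mr}, that $M_*$, $R_*$ and $\iota_*$ do not vary with $X$.

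\begin{defin}
$G_*$ \emph{allows copying} if there is a causal map $e$ such that $(x,e(z))\in R_*$ and $\iota_*(x,e(z))=z$ for all $x\in X$ and $z\in\Bai$.
\end{defin}

In the Lipschitz, Wadge, backtrack, eraser and multitape games, the rules and the output depend on $y$ alone. Whenever this is so, any legal strategy for the identity of $\Bai$ serves as $e$.

\begin{lemma}\label{copy}
If $G_*$ allows copying and $\pI$ has a winning strategy in $G_*(A,B)$, then he has one in $G_\Lp(A,B)$. It is a contraction $g\colon\Bai\to X$ such that $z\in B\iff g(z)\notin A$.
\end{lemma}

\begin{proof}
If $\sigma$ is the winning strategy, then $g=\sigma\circ e$ is strictly causal. Since $\pI$ wins the run $(g(z),e(z))$, we have $g(z)\in X$. The output of that run is $z$, so $z\in B\iff g(z)\notin A$.
\end{proof}

\subsection{Tables}

In the games below $\pII$ fills a table with $\omega$ rows, writing entry $m$ of row $n$ at turn $t(n,m)$. The \emph{schedule} $t(n,m)$ is either $\max\{n,m\}$ or $\langle n,m\rangle$. Finitely many entries are due at each turn, so they can be coded by a single move, and we get a reduction game. A strategy for $\pII$ is just a sequence of maps $y_n$, its \emph{rows}, such that $y_n(x)(m)$ depends only on $x\res(t(n,m)+1)$. Since $m\leq t(n,m)<\omega$, it follows that:
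\begin{enumerate}[(T1)]
\item every sequence of causal maps is a strategy;
\item the rows of every strategy are continuous.
\end{enumerate}

\section{Games for piecewise defined functions}\label{new}

Let $\F$ be playable, as witnessed by $G_*$. We define two games $H^\F_\bG$ and $\tilde H^\F_\bG$ with domain $X$. Row $n$ of the table holds a pair of sequences, $c_n\in\Bai$ and $y_n\in{}^\omega(\omega\cup M_*)$. The entries $c_n(m)$ and $y_n(m)$ are due at turn $\max\{n,m\}$, as shown here:
\[
\begin{array}{c|cccccc}
\text{row }0&0&1&2&3&4&\cdots\\
\text{row }1&1&1&2&3&4&\cdots\\
\text{row }2&2&2&2&3&4&\cdots\\
\text{row }3&3&3&3&3&4&\cdots
\end{array}
\]
Row $n$ is \emph{active} if $x\in S_{c_n}$. In both games exactly one row $n$ must be active, and the output is $\iota_*(x,y_n)$ for that $n$. Each game has one further rule.
\begin{itemize}
\item In $\tilde H^\F_\bG$: the active row satisfies $(x,y_n)\in R_*$.
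\item In $H^\F_\bG$: every row satisfies $(x,y_n)\in R_*$, and its opening block $y_n\res(n+1)$ equals $\sigma(x)\res(n+1)$ for some legal strategy $\sigma$ of $G_*$.
\end{itemize}

\begin{theorem}\label{main}
Let $\F$ be playable, $X,A,B\subseteq\Bai$ and $f\colon X\to\Bai$.
\begin{enumerate}[i)]
\item $f\in\D^\F_\bG$ (resp.\ $f\in\tilde\D^\F_\bG$) if and only if $f$ is induced by a legal strategy in $H^\F_\bG$ (resp.\ $\tilde H^\F_\bG$).
\item If $G_*$ allows copying and $\pI$ has a winning strategy in $H^\F_\bG(A,B)$ or in $\tilde H^\F_\bG(A,B)$, then he has one in $G_\Lp(A,B)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that the pieces $D_n=S_{a_n}\cap X$ witness that $f$ is in the class. Take strategies $\tau_n$ of $G_*$, legal on $X$ (resp.\ on $D_n$), which induce $f$ on $D_n$. Let $\pII$ play $c_n=a_n$ and $y_n=\tau_n(x)$. This is a strategy by (T1). It is legal and induces $f$.

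Conversely, let a legal strategy with rows $(c_n,y_n)$ induce $f$. By (T2) and \eqref{diag}, the sets $D_n=\{x\in X\mid x\in S_{c_n(x)}\}$ form a $\bG$-partition of $X$. Hence so do the sets $D_n\cap\bN_s$, where $n\in\omega$ and $s$ has length $n+1$. Fix such a set and a point $x_0$ in it. Choose a causal $\sigma$ with $\sigma(x_0)\res(n+1)=y_n(x_0)\res(n+1)$: in $H^\F_\bG$ a legal one, as the rule provides, and in $\tilde H^\F_\bG$ a constant one. Put
\[
\tau(x)=\begin{cases}y_n(x)&\text{if }x\in\bN_s,\\ \sigma(x)&\text{otherwise.}\end{cases}
\]
If $m\leq n$, both $y_n(x)(m)$ and $\sigma(x)(m)$ are constant on $\bN_s$, so $\tau(x)(m)=\sigma(x)(m)$ for all $x$. If $m>n$, then $x\res(m+1)$ determines both values and decides whether $x\in\bN_s$. Thus $\tau$ is causal, that is, a strategy of $G_*$. It is legal on $X$ (resp.\ on $D_n\cap\bN_s$) and induces $f$ on $D_n\cap\bN_s$. This proves i).

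For ii), let $e$ witness copying in $G_*$. Given $z$, let $c_0$ be a fixed code for $\Bai$, let the other $c_n$ be a fixed code for $\emptyset$, and let every $y_n$ be $e(z)$. The opening blocks are permitted, since the constant map with value $e(z)$ is a legal strategy of $G_*$. So both games allow copying, and Lemma \ref{copy} applies.
\end{proof}

\begin{remark}
With $\bG=\bS^0_\xi$, we see that $\D^\F_\xi$ and $\tilde\D^\F_\xi$ are playable for every playable $\F$, including the class of nonexpansive functions. This answers \cite[Question 3]{mr}.

The condition on the $n$-th opening block is clopen. Hence, if $S$, $R_*$ and $\iota_*$ are Borel, so are the rules and output functions of the new games. The condition has $X$ as a parameter, which the definition of playability in \cite{mr} permits. It can be omitted when $R_*$ depends on $y$ alone, since a constant $\sigma$ then satisfies it.
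\end{remark}

\section{Games for adequate sets of functions}\label{old}

Let $G^\p_*$ be the variant of $G_*$ in which $\pII$ has a new move $\p$, ``pass''. She must make infinitely many other moves, and the passes are deleted before $R_*$ and $\iota_*$ are applied. For example, $G_\W=G^\p_\Lp$. The game $G_*$ is \emph{$\p$-closed} if $G_*$ and $G^\p_*$ induce the same functions. A set $\F$ is \emph{adequate} if it contains the identity and is playable by $\p$-closed games. The next lemma is essentially due to Wadge \cite{wadge}.

\begin{lemma}\label{pass}
Let $Z$ be countable and $g\colon\Bai\to{}^\omega Z$ continuous. Then $g$ is obtained from a causal map by deleting passes. Consequently, if $G_*$ is $\p$-closed and $(x,g(x))\in R_*$ for all $x\in X$, then $x\mapsto\iota_*(x,g(x))$ is induced by a legal strategy of $G_*$.
\end{lemma}

\begin{proof}
Having written $m$ symbols, $\pII$ passes until the moves of $\pI$ determine $g(x)(m)$, and then writes it. By continuity each wait is finite. For the second assertion, first replace by $0$ any symbol outside $\omega\cup M_*$; this does not change $g$ on $X$. The procedure is then a legal strategy in $G^\p_*$ for the required function.
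\end{proof}

\subsection{The original games for $\D^\F_\xi$ and $\tilde\D^\F_\xi$}

Let $1\leq\xi<\omega_1$, and read $\bP^0_0$ as the class of clopen sets. Fix ordinals $\mu_n<\xi$ such that each $\mu<\xi$ is at most $\mu_n$ for infinitely many $n$. Fix also $\bP^0_{\mu_n}$-complete sets $P_n$, so that the continuous preimages of $P_n$ are exactly the $\bP^0_{\mu_n}$ sets.

The games $G^\F_\xi$ and $\tilde G^\F_\xi$ of \cite{mr} use the schedule $\langle n,m\rangle$ and entries from $\omega\cup M_*\cup\{\p\}$. Row $2n$ must obey the rules of $G_\W$; let $c_n$ be its output. Let $y_n$ be row $2n+1$, and call $n$ \emph{active} if $c_n\in P_n$. Some $n$ must be active, and the output is $\iota_*(x,y_n)$ for the least one. Finally, $(x,y_n)\in R_*$ is required for all $n$ in $G^\F_\xi$, and for all active $n$ in $\tilde G^\F_\xi$.

\begin{theorem}[{Motto Ros \cite[Theorems 4.1 and 4.3]{mr}}]\label{original}
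Let $\F$ be adequate, as witnessed by $G_*$. Let $X,A,B\subseteq\Bai$ and $f\colon X\to\Bai$.
\begin{enumerate}[i)]
\item $f\in\D^\F_\xi$ (resp.\ $f\in\tilde\D^\F_\xi$) if and only if $f$ is induced by a legal strategy in $G^\F_\xi$ (resp.\ $\tilde G^\F_\xi$).
\item If $G_*$ allows copying and $\pI$ has a winning strategy in $G^\F_\xi(A,B)$ or in $\tilde G^\F_\xi(A,B)$, then he has one in $G_\Lp(A,B)$. In particular, a contraction with range in $X$ reduces $B$ to the complement of $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f$ be in the class. Each piece of a witnessing partition is the trace on $X$ of a countable union of sets from $\bigcup_{\mu<\xi}\bP^0_\mu$. List all these sets as $C_0,C_1,\dots$, inserting empty sets so that $C_n\in\bP^0_{\mu_n}$. On row $2n$ play, by Lemma \ref{pass}, a continuous $c_n$ with $c_n^{-1}(P_n)=C_n$. On row $2n+1$ play a strategy of $G_*$ which induces $f$ on a piece containing $C_n\cap X$ and is legal on $X$ (resp.\ on that piece). This is a strategy by (T1). For $x\in X$ some $n$ is active, and every active $n$ gives the value $f(x)$.

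Conversely, let a legal strategy induce $f$. By (T2), each $y_n$ is continuous, and each $c_n$ is continuous on $X$. So the sets $D_n=c_n^{-1}(P_n)\setminus\bigcup_{i<n}c_i^{-1}(P_i)$ form a $\bD^0_\xi$-partition of $X$. On $D_n$, $f$ agrees with $x\mapsto\iota_*(x,y_n(x))$. By Lemma \ref{pass}, this function with domain $X$ (resp.\ $D_n$) belongs to $\F$.

For ii), play a fixed element of $P_0$ on the even rows and $e(z)$ on the odd rows, and apply Lemma \ref{copy}.
\end{proof}

\begin{remark}\label{needcopy}
Copying is not listed as a hypothesis in \cite{mr}. It is used there when a play of $\pII$ for the identity is moved to a run in which $\pI$ plays a different real, and it cannot be dropped. Let $G_*$ have no restrictions and let $\iota_*(x,y)=x$. The identity functions then form an adequate set $\F$, and the output in $G^\F_\xi$ is always $x$. Take $X=\Bai$, $A=\emptyset$ and $B=\bN_{\langle0\rangle}$. Then $\pI$ wins $G^\F_\xi(A,B)$ by starting with $0$, whereas $\pII$ wins $G_\Lp(A,B)$ by starting with $1$.
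\end{remark}

\subsection{Sequences of classes and pointwise limits}

Given $\vec\F=\langle\F_n\mid n\in\omega\rangle$, define $\D^{\vec\F}_\bG$ and $\tilde\D^{\vec\F}_\bG$ by using $\F_n$ on the $n$-th piece. Let $\lim\vec\F$ consist of the pointwise limits of sequences $f_n\in\F_n$ with a common domain.

\begin{proposition}
If every $\F_n$ is adequate, then $\D^{\vec\F}_\bG$, $\tilde\D^{\vec\F}_\bG$ and $\lim\vec\F$ are playable.
\end{proposition}

\begin{proof}
Let the $\p$-closed games $G_n$ represent $\F_n$. For the first two classes, use the games of Section \ref{new} with $y_n$ played in $G_n$ and no condition on opening blocks. Strategies are obtained from functions as in Theorem \ref{main}. For the converse, keep the partition into the sets $D_n$ and apply Lemma \ref{pass} to $y_n$.

For $\lim\vec\F$, require that row $n$ obey the rules of $G_n$ and that the outputs of the rows converge, and let their limit be the output. By (T1), the rows can compute any sequence of functions $f_n\in\F_n$ with domain $X$. By (T2) and Lemma \ref{pass}, they can compute no others.
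\end{proof}

\section{Games for $\bG$-measurable functions}\label{meas}

A function $f\colon X\to\Bai$ is \emph{$\bG$-measurable} if the preimages of open sets are in $\bG(X)$. By the closure properties of $\bG$, this just says that $\{x\in X\mid f(x)(n)=m\}\in\bG(X)$ for all $n$ and $m$.

In the game $H_\bG$, player $\pII$ writes a real $c_{n,m}$ on row $\langle n,m\rangle$, with either schedule. For each $n$ there must be exactly one $m$ with $x\in S_{c_{n,m}}$, and this $m$ is the $n$-th digit of her output.

\begin{theorem}
Let $X,A,B\subseteq\Bai$ and $f\colon X\to\Bai$.
\begin{enumerate}[i)]
\item $f$ is $\bG$-measurable if and only if it is induced by a legal strategy in $H_\bG$.
\item If $\pI$ has a winning strategy in $H_\bG(A,B)$, then he has one in $G_\Lp(A,B)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $f$ is measurable, let $c_{n,m}$ be a fixed code for a set whose trace on $X$ is $\{x\in X\mid f(x)(n)=m\}$. Conversely, if a legal strategy induces $f$, that set equals $\{x\in X\mid x\in S_{c_{n,m}(x)}\}$, which is in $\bG(X)$ by (T2) and \eqref{diag}.

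To copy $z$, let $c_{n,m}$ be a fixed code for $\Bai$ if $z(n)=m$, and for $\emptyset$ otherwise. This is causal, since row $\langle n,m\rangle$ does not start before turn $n$. Now apply Lemma \ref{copy}.
\end{proof}

\begin{remark}
The game of \cite[Theorem 5.1]{mr} instead asks that each coded set have its trace, and the complement of that trace, in $\bG(X)$, and it outputs the least suitable $m$. This fails for some universal sets, because the codes may vary with $x$. Let $\bG=\bS^0_1$ and $S_a=\bigcup_kU_{a(k)}$, where $U_0=\emptyset$, $U_1=\Bai$, and $U_2,U_3,\dots$ list the basic open sets. On row $\langle0,0\rangle$ let $\pII$ write $0$ until $\pI$ has played a nonzero digit, and $1$ afterwards. On all other rows let her write only $1$. Every coded set is clopen. Yet the first digit of the output is $1$ when $x$ is identically zero and $0$ otherwise, so the induced function is discontinuous.

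The control rows in \cite[Theorem 5.2]{mr} have the same defect. The uniqueness rule repairs both games, and Theorem \ref{main} supplies the corrected form of the second.
\end{remark}

\end{document}
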